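\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\ip}[1]{\mathbf{i}_{#1}}
\newcommand{\ld}[1]{\pounds_{#1}}
\newcommand{\ann}{\mathrm{ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Dirac optimal reduction by projection of leaves}
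\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\centerline{\textbf{Abstract}}
We give a short proof of the optimal point and orbit reduction theorems of
\cite{JoRa13} for proper Lie group actions on closed Dirac manifolds. The
orbit map is shown to restrict to a submersion from each level set of an
optimal momentum map onto a presymplectic leaf of a stratum of the orbit
space. This single fact yields the three reduced spaces, their equivalence,
and their relation to standard singular reduction. Two of the original
hypotheses turn out to be unnecessary: the integrability of the optimal
distribution and the properness of the action on the level set.
\end{abstract}

\noindent\textbf{AMS Classification:} Primary subjects: 53D20, 53D17.
Secondary subjects: 70G65, 70H45.

\noindent\textbf{Keywords:} Dirac manifold, optimal momentum map, orbit type
stratum, presymplectic leaf.

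\tableofcontents

\section{Introduction}

Closed two-forms and Poisson brackets are both instances of the Dirac
structures of \cite{CoWe88} and \cite{Courant90}. Under suitable regularity
conditions, a Dirac structure with a symmetry group passes to the orbit space;
see \cite{BuCaGu07} for free actions and \cite{JoRaSn11}, \cite{JoRa11} for
general proper ones. Reduction at a fixed value of a conserved quantity is more
delicate, because a momentum map need not exist. For Poisson manifolds this
problem is solved by the optimal momentum map, whose level sets are the leaves
of a generalized distribution attached to the action (\cite{Ortega02a},
\cite{Ortega02b}, \cite{OrRa04}).

\cite{JoRa13} carried this method over to closed Dirac manifolds, where there
are two optimal momentum maps. Their main result is that point reduction for
either map, as well as orbit reduction, produces a presymplectic manifold
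(Theorems 6.1, 6.2, and 6.5; we use the numbering of the arXiv version). They
go on to show that the three manifolds are isomorphic to each other
(Theorem 6.6) and to a presymplectic leaf of a stratum of the orbit space
(Theorem 7.1).

Their proof, the only one we know of, builds each quotient separately. The
isotropy subgroup of a momentum value, which may fail to be closed, is given a
Lie group structure. Its action on the level set is assumed to be proper and
is shown to have a single orbit type. The reduced form is then checked to be
well defined and closed. The equivalence of the three quotients requires a
twisted product model and four comparison maps. The last theorem rests on
\cite{JoRaSn11} and on a study of the topologies of the leaves.

We proceed in the opposite order. The presymplectic leaf $\bar N$ in the orbit
space is easy to construct, so we construct it first. The orbit map sends a
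level set submersively into $\bar N$. Since the group permutes the level sets,
their images are open subsets of $\bar N$ that are equal or disjoint. As
$\bar N$ is connected, each image is all of $\bar N$. Thus the quotient
\emph{is} $\bar N$, which already has a smooth structure and a closed two-form,
and the five theorems follow together. The isotropy subgroup enters only as an
abstract group, so the properness assumption disappears. We also show that the
integrability of the optimal distribution, assumed in \cite{JoRa13}, follows
from the remaining hypothesis. Beyond calculus on manifolds, we use only the
Tube Theorem and the classical integrability theorems for generalized
distributions.

The identification of optimal reduced spaces with leaves is not new. It is due
to \cite{FeOrRa09} for Poisson manifolds and to \cite{JoRa13} for Dirac
manifolds; in both papers it is derived after optimal reduction has been
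established. Our contribution is to prove it directly and to deduce optimal
reduction from it. The connectedness argument is the familiar one which shows
that a leaf of a flat principal connection covers the base; for quotients of
invariant singular foliations in general, see \cite{GaZa19}. The sources of the
auxiliary statements are given where these are proved.

\paragraph{Outline of the paper.}
Section \ref{sec:background} collects the background and constructs the Dirac
structures on the strata of the orbit space. Section \ref{sec:optimal} treats
the integrability of the optimal distributions. The reduction and comparison
theorems are stated and proved in Section \ref{sec:reduction}, and Section
\ref{sec:examples} contains two examples.

\paragraph{Notations and conventions.}
Manifolds are Hausdorff and paracompact. Sections are smooth and locally
defined, and $\Gamma(\Delta)$ is the set of those with values in $\Delta$.
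Throughout, $G$ is a connected Lie group with Lie algebra $\mathfrak g$, acting
on $M$ by $\Phi_g(m)=gm$, with fundamental vector fields $\xi_M$,
$\xi\in\mathfrak g$. The induced action on vectors and covectors is written
with a dot. A $G$-invariant section has, in particular, a $G$-invariant domain.
We write $W^H$ for the fixed vectors of a representation of a group $H$, and
$W^\ann$ for the annihilator of a subspace.

A \emph{presymplectic form} is a closed two-form, with no condition on its
rank. An injectively immersed submanifold $N\subseteq M$ is \emph{initial} if
every smooth map into $M$ with image in $N$ is smooth as a map into $N$. An
orbit space is a \emph{regular quotient manifold} if it has a manifold
structure making the projection a submersion. Such a structure is unique and
induces the quotient topology.

\section{Distributions, proper actions, and standard Dirac reduction}
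\label{sec:background}

\subsection{Generalized distributions}

A \emph{generalized distribution} in a vector bundle is a choice of a subspace
in each fiber. It is \emph{smooth} if it is spanned pointwise by its sections.
An \emph{integral manifold} of a smooth distribution $\E\subseteq TM$ is a
connected injectively immersed submanifold $L$ with $T_xL=\E(x)$ for all
$x\in L$. We call $\E$ \emph{integrable} if every point lies on an integral
manifold. We use the following classical results; see also \S3 of
\cite{KoMiSl93}.

\begin{theorem}\label{thm:SS}
Let $\E\subseteq TM$ be spanned pointwise by a family $\F$ of local vector
fields whose domains cover $M$.
\begin{enumerate}
\item \textup{(\cite{Stefan74}, \cite{Sussmann73})} $\E$ is integrable if and
only if it is preserved by the flows of the elements of $\F$. In this case the
maximal integral manifolds, called \emph{leaves}, are initial submanifolds and
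partition $M$. Two points lie in the same leaf if and only if they are joined
by a finite chain of integral curves of elements of $\F$.
\item \textup{(\cite{Hermann62})} If $\F$ consists of finitely many global
vector fields $X_i$, and $[X_i,X_j]=\sum_kc_{ij}^kX_k$ with smooth functions
$c_{ij}^k$, then $\E$ is integrable.
\end{enumerate}
\end{theorem}

\subsection{Dirac structures}

The bundle $\mathsf P_M:=TM\oplus T^*M$, with projection $\pi_{TM}$ onto $TM$,
carries the pairing and the bracket
\[
\langle(X,\alpha),(Y,\beta)\rangle=\alpha(Y)+\beta(X),\qquad
[(X,\alpha),(Y,\beta)]=\bigl([X,Y],\ld{X}\beta-\ip{Y}\dr\alpha\bigr).
\]
A \emph{Dirac structure} is a subbundle $\sD\subseteq\mathsf P_M$ that is
Lagrangian, i.e., $\sD=\sD^\perp$. It is \emph{closed} if $\Gamma(\sD)$ is
closed under the bracket. On $\Gamma(\sD)$ the bracket is skew-symmetric and
satisfies the Leibniz rule, so closedness can be tested on local frames. The
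next result is due to \cite{Courant90}. Since it is the case $G=\{e\}$ of
optimal reduction, we include its proof.

\begin{proposition}\label{prop:courant}
If $\sD$ is a closed Dirac structure, then $\mathsf G_1:=\pi_{TM}(\sD)$ is
integrable. Each of its leaves $N$ carries a presymplectic form $\omega_N$ with
\[
\omega_N(x)(v,w)=\alpha(w)=-\beta(v)
\qquad\text{for all }x\in N\text{ and }(v,\alpha),(w,\beta)\in\sD(x).
\]
\end{proposition}

\begin{proof}
Theorem \ref{thm:SS}(2) applies to the vector parts $X_i$ of a local frame of
$\sD$, so $\mathsf G_1$ is integrable. The identity $\alpha(w)=-\beta(v)$ shows
that $\omega_N$ is well defined and skew-symmetric. It is smooth because, near
each point of $N$, some of the $X_i$ form a frame of $TN$. Let
$\iota:N\to M$ be the inclusion. For $(X,\alpha),(Y,\beta)\in\Gamma(\sD)$,
Cartan's formulas on $N$ give
\[
\ip{[X,Y]}\omega_N=\ld{X}\ip{Y}\omega_N-\ip{Y}\ld{X}\omega_N
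=\iota^*(\ld{X}\beta-\ip{Y}\dr\alpha)-\ip{Y}\ip{X}\dr\omega_N .
\]
Since $\sD$ is closed, the left hand side equals
$\iota^*(\ld{X}\beta-\ip{Y}\dr\alpha)$. Hence $\dr\omega_N=0$.
\end{proof}

The pairs $(N,\omega_N)$ are the \emph{presymplectic leaves} of $(M,\sD)$.

\subsection{Proper actions and descending sections}

Let $G$ act properly on $M$, with orbit map $\pi:M\to M/G$, and put
$\V(m):=\{\xi_M(m)\mid\xi\in\mathfrak g\}$. Fix $m\in M$ and let $H:=G_m$ be
its isotropy subgroup, which is compact. The Tube Theorem (see \cite{DuKo00} or
\cite{OrRa04}) states that a $G$-invariant neighborhood of $m$ is equivariantly
diffeomorphic to $G\times_HB$, with $m$ corresponding to $[e,0]$. Here $B$ is
an $H$-invariant open ball around $0$ in the $H$-representation
$W:=T_mM/\V(m)$. In this model, $T_mM=\V(m)\oplus W$.

The \emph{stratum} $P$ through $m$ is the connected component of $m$ in the set
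of points with isotropy subgroup conjugate to $H$. In the tube, this set is
$G/H\times B^H$, and $\pi$ restricts on it to the projection onto $B^H$. Thus
$P$ is a $G$-invariant embedded submanifold, $\bar P:=\pi(P)$ is a manifold of
dimension $\dim W^H$, and $\pi:P\to\bar P$ is a surjective submersion with
vertical bundle $\V|_P$. The symbol $T\pi$ always refers to this submersion.

\begin{lemma}\label{lem:average}
Let $\Delta\subseteq\mathsf P_M$ be a smooth $G$-invariant generalized
distribution. The values at $m$ of its $G$-invariant sections are exactly the
elements of $\Delta(m)^H$.
\end{lemma}

\begin{proof}
Such values are clearly fixed by $H$. Conversely, let $s\in\Gamma(\Delta)$ have
$H$-fixed value at $m$, and shrink $B$ so that $s$ is defined at all points
$[e,b]$. The usual average with respect to the normalized Haar measure,
\[
s_G([g,b]):=\int_H(gh^{-1})\cdot s([e,hb])\,dh,
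\]
is a $G$-invariant section of $\Delta$ with $s_G(m)=s(m)$.
\end{proof}

Let $\T_G$ be the distribution spanned by the $G$-invariant vector fields and
set $\T:=\T_G+\V$. Let $\V_G^\circ\subseteq T^*M$ be spanned by the
$G$-invariant one-forms that annihilate $\V$. Then
\begin{equation}\label{eq:fibers}
\T_G(m)=(T_mM)^H,\qquad \T(m)=T_mP,\qquad
\V_G^\circ(m)=\bigl(\V(m)^\ann\bigr)^H\cong(W^*)^H .
\end{equation}
The first equality is Lemma \ref{lem:average} for $\Delta=TM$. Both sides of
the second one are therefore $\V(m)\oplus W^H$. In the third, the inclusion
$\subseteq$ is clear, and each $\ell\in(W^*)^H$ is the differential at $m$ of
the $G$-invariant function $[g,b]\mapsto\ell(b)$.

A vector field $X$ on a $G$-invariant open set is \emph{descending} if
$[X,\Gamma(\V)]\subseteq\Gamma(\V)$. Invariant and fundamental vector fields
are descending, because their flows preserve $\V$. If $X$ is descending, then
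$\frac{d}{dt}\Phi_{\exp t\xi}^*X=\Phi_{\exp t\xi}^*[\xi_M,X]$ has values in
$\V$. Since $\exp\mathfrak g$ generates $G$, we get
\begin{equation}\label{eq:descending}
\Phi_g^*X-X\in\Gamma(\V)\qquad\text{for all }g\in G.
\end{equation}
Averaging this over $H$ shows that $X(m)\in\T(m)$, so $X$ is tangent to every
stratum. By \eqref{eq:descending}, $X|_P$ is $\pi$-related to a local vector
field $\bar X$ on $\bar P$.

A section $s=(X,\alpha)$ of $\mathsf P_M$ is \emph{descending} if $X$ is
descending and $\alpha$ is $G$-invariant and annihilates $\V$. It then has
values in $\T\oplus\V_G^\circ$. The pull-back of $\alpha$ to $P$ equals
$\pi^*\bar\alpha$ for a unique one-form $\bar\alpha$, and we write
$\bar s:=(\bar X,\bar\alpha)\in\Gamma(\mathsf P_{\bar P})$.

\subsection{Standard Dirac reduction}

From now on, $(M,\sD)$ is a closed Dirac manifold, and the action of $G$ is
proper and preserves $\sD$. Consider the $G$-invariant generalized
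distributions
\[
\sA:=\sD\cap(\T\oplus\V_G^\circ),\qquad
\sA_G:=\sD\cap(\T_G\oplus\V_G^\circ).
\]
Our only further assumption, in force for the rest of the paper, is the basic
hypothesis of \cite{JoRaSn11} and \cite{JoRa13}:
\begin{equation}\label{hyp}
\sA\text{ is spanned pointwise by the descending sections of }\sD.\tag{S}
\end{equation}

The following proposition recovers the singular reduction theorem of
\cite{JoRaSn11} for closed Dirac structures. We obtain the reduced structure by
pulling back to $P$ and pushing forward to $\bar P$, as \cite{FeOrRa09} do in
the Poisson case; see \cite{AgArFrMe26} for this operation in general. Averages
over the isotropy subgroup play a similar role in \cite{JoRa11}.

For $m\in P$, put $\C(m):=T_mP\oplus\V(m)^\ann$ and define
\[
q_m:\C(m)\to\mathsf P_{\bar P}(\pi(m)),\qquad
q_m(v,\alpha):=(T_m\pi(v),\bar\alpha),\quad\text{where }
\bar\alpha\circ T_m\pi=\alpha|_{T_mP}.
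\]
Then $q_{gm}(g\cdot a)=q_m(a)$ for all $g\in G$ and $a\in\C(m)$, and
$q_m(s(m))=\bar s(\pi(m))$ for every descending section $s$.

\begin{proposition}\label{prop:standard}
The sections $\bar s$, where $s$ runs over the descending sections of $\sD$,
span a closed Dirac structure $\sD_{\bar P}$ on $\bar P$. For all $m\in P$,
\begin{equation}\label{eq:reduced}
\sD_{\bar P}(\pi(m))=q_m(\sA_G(m))=q_m(\sA(m))=q_m\bigl(\sD(m)\cap\C(m)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We work first at one point $m$, which we omit from the notation. The map $q$ is
surjective, preserves the pairings, and has kernel
$\V\oplus(TP)^\ann=\C^\perp$. The preimage of $q(\sD\cap\C)$ is
$Q:=(\sD\cap\C)+\C^\perp$, and $Q^\perp=(\sD+\C^\perp)\cap\C=Q$. Hence
$q(\sD\cap\C)$ is Lagrangian.

By \eqref{eq:fibers}, we have
$(\sD\cap\C)^H=\sA_G\subseteq\sA\subseteq\sD\cap\C$. Since $q$ is
$H$-invariant, an element of $\sD\cap\C$ and its $H$-average have the same
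image. So the last three spaces in \eqref{eq:reduced} coincide.

By \eqref{hyp}, this common space is the span $\sD_{\bar P}(\pi(m))$ of the
values of the smooth sections $\bar s$. Being Lagrangian, it has constant
dimension, so $\sD_{\bar P}$ is a Lagrangian subbundle. Finally, let $s,t$ be
descending sections of $\sD$. Brackets of related vector fields are related,
and $\pounds$, $\mathbf i$, $\dr$ are compatible with pull-backs. Therefore
$[s,t](m)\in\C(m)$ and $q_m([s,t](m))=[\bar s,\bar t\,](\pi(m))$. As
$[s,t]\in\Gamma(\sD)$, it follows from \eqref{eq:reduced} that
$[\bar s,\bar t\,]\in\Gamma(\sD_{\bar P})$.
\end{proof}

\section{The optimal distributions and momentum maps}\label{sec:optimal}

\begin{definition}[\cite{JoRa13}]
The \emph{orbit type} and \emph{isotropy type optimal distributions} are
$\D:=\pi_{TM}(\sA)$ and $\D_G:=\pi_{TM}(\sA_G)=\D\cap\T_G$, respectively.
\end{definition}

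Both are $G$-invariant. Write
$\bar{\mathsf G}_1:=\pi_{T\bar P}(\sD_{\bar P})$. Taking vector parts in
\eqref{eq:reduced}, we find
\begin{equation}\label{eq:onto}
T_m\pi(\D(m))=T_m\pi(\D_G(m))=T_m\pi\bigl(\D_G(m)+\V(m)\bigr)
=\bar{\mathsf G}_1(\pi(m))\qquad\text{for all }m\in P.
\end{equation}

The conclusion of the next proposition is a hypothesis in \cite{JoRa13}, so a
reader who wants only the original theorems may skip it. The first half of the
proof is a variant of Lemma 4.2 of that paper.

\begin{proposition}\label{prop:D}
The distribution $\D$ is integrable.
\end{proposition}

\begin{proof}
Let $s=(X,\alpha)$ and $t=(Y,\beta)$ be descending sections of $\sD$. We claim
that the section
\[
[s,t]=\bigl([X,Y],\ \ip{X}\dr\beta-\ip{Y}\dr\alpha+\dr(\beta(X))\bigr)
\]
of $\sD$ has values in $\sA$. The vector fields $X,Y$ are tangent to the
strata, hence so is $[X,Y]$. The form $\dr\beta$ is $G$-invariant and
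$\ip{\xi_M}\dr\beta=\ld{\xi_M}\beta-\dr(\beta(\xi_M))=0$. Since
$X(m)\in(T_mM)^{G_m}+\V(m)$, the covector $(\ip{X}\dr\beta)(m)$ is
$G_m$-invariant and annihilates $\V(m)$, so it lies in $\V_G^\circ(m)$. The
same holds for $(\ip{Y}\dr\alpha)(m)$. Lastly, the function $\beta(X)$ is
$G$-invariant by \eqref{eq:descending}. This proves the claim.

Now let $P$ be the stratum through a point $m$. By \eqref{eq:fibers}, the
smooth distribution $\T\oplus\V_G^\circ$ has constant rank
$\dim P+\dim\bar P$ along $P$. Thus $\sA|_P$ is the intersection of two vector
subbundles, and its rank near $m$ is at most $r:=\dim\sA(m)$. Choose descending
sections $s_i=(X_i,\alpha_i)$, $i=1,\dots,r$, of $\sD$ whose values form a
basis of $\sA(m)$. They remain independent near $m$, so they form a frame of
$\sA|_P$ on a neighborhood $U$ of $m$ in $P$. By the claim,
$[s_i,s_j]=\sum_kc_{ij}^ks_k$ on $U$ with smooth functions $c_{ij}^k$ on $U$.
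Theorem \ref{thm:SS}(2), applied to the vector fields $X_i|_U$, yields an
integral manifold of $\D$ through $m$.
\end{proof}

The argument for $\D_G$ below is essentially that of Theorem 4.5 in
\cite{JoRa13}.

\begin{proposition}\label{prop:three}
Each of the distributions $\D$, $\D_G$, and $\D_G+\V$ is $G$-invariant,
integrable, and spanned pointwise by descending vector fields.
\end{proposition}

\begin{proof}
Invariance is clear. For $\D$, the other two properties are Proposition
\ref{prop:D} and \eqref{hyp}. Since $\D_G(m)=\D(m)^{G_m}$, Lemma
\ref{lem:average} shows that $\D_G$ is spanned by the $G$-invariant sections of
$\D$. Together with the fundamental vector fields, these span $\D_G+\V$. The
flow of a $G$-invariant section of $\D$ preserves $\D$, because $\D$ is
integrable. It preserves $\T_G$ and $\V$, because it is equivariant. The flow
of a fundamental vector field also preserves $\D$, $\T_G$, and $\V$. All these
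flows thus preserve $\D_G=\D\cap\T_G$ and $\D_G+\V$, and Theorem
\ref{thm:SS}(1) applies.
\end{proof}

The projections $\J:M\to M/\D$ and $\J_G:M\to M/\D_G$ onto the leaf spaces are
the \emph{orbit type} and \emph{isotropy type Dirac optimal momentum maps}. A
diffeomorphism that preserves an integrable distribution permutes its leaves,
so $G$ acts on both leaf spaces. We denote by $G_{(\rho)}$ and $G_\sigma$ the
isotropy subgroups of $\rho\in M/\D$ and $\sigma\in M/\D_G$.

\section{Optimal reduction}\label{sec:reduction}

\subsection{The reduction and comparison theorems}

The first theorem contains Theorems 6.1, 6.2, and 6.5 of \cite{JoRa13}. The
second contains their Theorems 6.6 and 7.1.

\begin{theorem}[Optimal point and orbit reduction]\label{thm:main}
Let a connected Lie group $G$ act properly on a closed Dirac manifold
$(M,\sD)$, preserving $\sD$, and assume \eqref{hyp}. Let $m\in M$,
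$\rho:=\J(m)$, and $\sigma:=\J_G(m)$. Then $G\cdot\J_G^{-1}(\sigma)$ is a leaf
of $\D_G+\V$, and
\[
M_{(\rho)}:=\J^{-1}(\rho)/G_{(\rho)},\qquad
M_\sigma:=\J_G^{-1}(\sigma)/G_\sigma,\qquad
M_\sigma^G:=\bigl(G\cdot\J_G^{-1}(\sigma)\bigr)/G
\]
are regular quotient manifolds. Let $p$ be the projection onto any one of them.
That quotient carries a unique two-form $\omega$ such that
\begin{equation}\label{eq:form}
(p^*\omega)(x)(v,w)=\alpha(Y)(x)=-\beta(X)(x)
\end{equation}
for all $x$ in the domain of $p$, all vectors $v,w$ tangent to this domain at
$x$, and all sections $(X,\alpha),(Y,\beta)$ defined near $x$ that satisfy the
following conditions:
\begin{enumerate}
\item for $M_{(\rho)}$, they lie in $\Gamma(\sA)$, with $v=X(x)$ and $w=Y(x)$;
\item for $M_\sigma$, they lie in $\Gamma(\sA_G)$, with $v=X(x)$ and $w=Y(x)$;
\item for $M_\sigma^G$, they lie in $\Gamma(\sA_G)$, with $v-X(x)$ and $w-Y(x)$
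in $\V(x)$.
\end{enumerate}
In all three cases, $\omega$ is presymplectic.
\end{theorem}

\begin{theorem}[Comparison]\label{thm:comparison}
In the situation of Theorem \ref{thm:main}, let $P$ be the stratum through $m$
and $(\bar N,\omega_{\bar N})$ the presymplectic leaf of
$(\bar P,\sD_{\bar P})$ through $\pi(m)$. In all three cases the domain of $p$
lies in $P$, and $p(x)\mapsto\pi(x)$ is a diffeomorphism from the reduced space
onto $\bar N$ that pulls $\omega_{\bar N}$ back to $\omega$. In particular,
$M_{(\rho)}$, $M_\sigma$, and $M_\sigma^G$ are presymplectomorphic.
\end{theorem}

\subsection{Projection of the leaves}

Both theorems follow from one statement, in which $m$, $P$, and $\bar N$ are as
above.

\begin{proposition}\label{prop:key}
Let $\E$ be one of $\D$, $\D_G$, $\D_G+\V$. Let $L$ be its leaf through $m$ and
$G_L:=\{g\in G\mid gL=L\}$. Then $L\subseteq P$, and $\pi$ restricts to a
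surjective submersion $L\to\bar N$ whose fibers are the $G_L$-orbits.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:three} and Theorem \ref{thm:SS}(1), every point of $L$
is joined to $m$ by a chain of integral curves of descending vector fields
$X\in\Gamma(\E)$. Such an $X$ is tangent to all strata. The set of times that
an integral curve spends in any given stratum is therefore open, so the curve
stays in one stratum. Thus $L\subseteq P$. The projections of these curves are
integral curves of the vector fields $\bar X$, which are sections of
$\bar{\mathsf G}_1$ by \eqref{eq:onto}. Thus $\pi(L)\subseteq\bar N$.

The map $\pi|_L:L\to\bar N$ is smooth, since $P$ is embedded in $M$ and
$\bar N$ is initial in $\bar P$. It is a submersion by \eqref{eq:onto}, so
$\pi(L)$ is open in $\bar N$. The same reasoning applies to the leaf of $\E$
through any point of $\pi^{-1}(\bar N)$. The images of these leaves hence form
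an open cover of $\bar N$.

Let $L_1,L_2$ be two of these leaves, and suppose that $\pi(x_1)=\pi(x_2)$ with
$x_i\in L_i$. Then $x_2=gx_1$ for some $g\in G$. As $G$ permutes the leaves of
$\E$, we have
\[
gL_1=L_2 .
\]
This has two consequences. First, $\pi(L_1)=\pi(L_2)$, so any two sets of the
open cover are equal or disjoint. Since $\bar N$ is connected,
$\pi(L)=\bar N$. Second, if $L_1=L_2=L$, then $g\in G_L$. So the fibers of
$\pi|_L$ are the $G_L$-orbits.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:comparison}]
For $\E=\D$ and $\E=\D_G$, the set $L/G_L$ is by definition $M_{(\rho)}$ and
$M_\sigma$, respectively. For $\E=\D_G+\V$ we have $G_L=G$, because $G$ is
connected and the fundamental vector fields are sections of $\E$. In this case
Proposition \ref{prop:key} gives $\pi(L)=\bar N=\pi(\J_G^{-1}(\sigma))$. Hence
$L=G\cdot\J_G^{-1}(\sigma)$ and $L/G_L=M_\sigma^G$.

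In all three cases, Proposition \ref{prop:key} says that $p(x)\mapsto\pi(x)$ is
a bijection $L/G_L\to\bar N$ which turns $p$ into the surjective submersion
$\pi|_L$. So $L/G_L$ is a regular quotient manifold and the bijection is a
diffeomorphism. Let $\omega$ be the pull-back of $\omega_{\bar N}$ to $L/G_L$;
it is closed by Proposition \ref{prop:courant}.

Let $x$, $v$, $w$, $(X,\alpha)$, $(Y,\beta)$ be as in Theorem \ref{thm:main}.
By \eqref{eq:reduced}, the pair
$q_x(X(x),\alpha(x))=(T_x\pi(v),\bar\alpha)$ lies in $\sD_{\bar P}(\pi(x))$.
Also $T_x\pi(w)=T_x\pi(Y(x))$. Therefore
\[
(p^*\omega)(x)(v,w)
=\omega_{\bar N}\bigl(T_x\pi(v),T_x\pi(w)\bigr)
=\bar\alpha\bigl(T_x\pi(Y(x))\bigr)=\alpha(Y)(x),
\]
which equals $-\beta(X)(x)$ because $\sD$ is Lagrangian. This is
\eqref{eq:form}. Suitable sections exist for all $v,w\in T_xL$, by \eqref{hyp}
and by Lemma \ref{lem:average} applied to $\sA$. As $p$ is a surjective
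submersion, \eqref{eq:form} determines $\omega$.
\end{proof}

\begin{remark}
Hypothesis \eqref{hyp} always holds when $\sD$ is the graph of a Poisson
structure, since $\sA$ is then spanned by the pairs $(X_f,\dr f)$ with $f$
invariant and $X_f$ its Hamiltonian vector field. For a free action,
$\sA=\sD\cap(TM\oplus\V^\ann)$. If this intersection has constant rank, then it
is smooth, and \eqref{hyp} follows from Lemma \ref{lem:average}. Thus the free
case, Theorems 3.7 and 3.8 of \cite{JoRa13}, is covered as well.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
The leaves $L$ in Proposition \ref{prop:key} do depend on $\E$. Let
$G=\operatorname{SO}(3)$ act on $M=\R^3$ by rotations and take
$\sD=TM\oplus\{0\}$. Then $\sA=\T\oplus\{0\}$, hypothesis \eqref{hyp} holds,
$\D=\T$, and $\D_G=\T_G$. For $m\neq0$, we have
$\J^{-1}(\rho)=\R^3\setminus\{0\}$ and $G_{(\rho)}=\operatorname{SO}(3)$. In
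contrast, $\J_G^{-1}(\sigma)$ is the open ray through $m$ and
$G_\sigma\cong\operatorname{SO}(2)$. Both level sets project onto
$\bar N=(0,\infty)$.
\end{example}

\begin{example}
The properness hypothesis goes back to the Poisson case (see Remark 3.4 in
\cite{Ortega02b}), where the isotropy subgroup of a momentum value can already
fail to be closed. The following action, borrowed from \cite{Ortega02a}, shows
what Proposition \ref{prop:key} gives in such a situation.

Let $G=\R^2/\Z^2$ act diagonally by translations on $M=G\times G$, with
coordinates $(\theta,\psi)$. Let $\sD$ be the graph of
$\dr\theta_1\wedge\dr\theta_2+\sqrt2\,\dr\psi_1\wedge\dr\psi_2$. The orbit map
is $\pi(\theta,\psi)=\psi-\theta=:u$, and $\D=\D_G$ is the symplectic
orthogonal of $\V$. Its leaf $L$ through the origin is the image of the
injective immersion $b\mapsto(-\sqrt2\,b,b)$ of $\R^2$. The group $G_L$ is the
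image of $(1+\sqrt2)^{-1}\Z^2$ in $G$, so it is countable and dense.
Nevertheless, $\pi|_L$ is the covering map $b\mapsto(1+\sqrt2)\,b$ from $\R^2$
onto $\R^2/\Z^2$. The reduced space is this torus, with the form
$(2-\sqrt2)\,\dr u_1\wedge\dr u_2$.
\end{example}

\end{document}
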